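\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}

\newcommand{\cH}{\mathcal H}
\newcommand{\Hh}{\mathcal H^{\mathrm{hyp}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Si}{\Sigma}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\let\ge=\geqslant
\let\le=\leqslant

\begin{document}

\title{Moduli Spaces of Real Differentials on Separating Klein Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the connected components of all strata of real holomorphic differentials on separating Klein surfaces of geometric genus at least four. This is a real counterpart of the theorem of Kontsevich and Zorich. The zeros may have any orders and may lie on or off the ovals. Every non-empty stratum has one or two standard components, distinguished by a relative Arf invariant, and at most one hyperelliptic component. The remaining components have no complex analogue and are indexed by explicit plane trees. In particular, the number of components of the minimal stratum grows with the number of ovals like the Catalan numbers.
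\end{abstract}

\maketitle

\section{Introduction}

Let $(P,\tau)$ be a Klein surface, that is, a compact Riemann surface of genus~$g$ with an anti-holomorphic involution. A \emph{real differential} is a non-zero holomorphic $1$-form $\om$ on $P$ with $\tau^*\om=\bar\om$. If $m$ divides the order of every zero, then $\om$ is the $m$-th power of a section of an $m$-spin bundle. Real differentials with prescribed zeros therefore refine real higher spin bundles, in that one keeps the section as well as the bundle.

Over $\mathbb C$ the strata of differentials have at most three connected components, by the theorem of Kontsevich and Zorich~\cite{KZ}. The classification was extended to quadratic, meromorphic and higher differentials in~\cite{L,B2,AA}. Over $\mathbb R$, Natanzon~\cite{N} classified spin bundles and studied the zeros of real spinors on the ovals, and Natanzon and Pratoussevitch~\cite{NP} found the components of the spaces of $m$-spin bundles. These spaces are finite coverings of the moduli space of Klein surfaces, so their components are orbits of a mapping class group. Strata of differentials are not coverings, and that method does not apply to them. Buryak and Tahar~\cite{BT} count real meromorphic differentials on the sphere. We know of no published classification of the components of real strata in high genus.

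Here we give such a classification for separating surfaces. Suppose that the $k$ ovals of $\tau$ divide $P$ into two halves, each of genus $h=(g+1-k)/2$, the \emph{geometric genus}. We choose one half~$\Si$ as part of the data. The space without this choice is the quotient by an involution. The zeros divide $\partial\Si$ into \emph{edges}. An oval without zeros is called \emph{free} and counts as an edge. An edge is \emph{lower} if $\om$ is positive on it for the boundary orientation, and \emph{upper} otherwise. The \emph{scheme} $S$ of $(\Si,\om)$ lists the orders of the interior zeros and, for each oval, the cyclic sequence of orders of zeros and kinds of edges. The kind changes exactly at zeros of odd order. Let $\cH(S)$ be the moduli space of differentials with scheme~$S$.

We count zeros with multiplicity, and call $S$ \emph{odd} if one of the following holds:
\begin{itemize}
\item some interior zero has odd order;
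\item two ovals have the same sequence, and the number of zeros on each is divisible by~$4$ (possibly zero);
\item the sequence of some oval is an even number of repetitions of a block whose number of zeros is $2$ modulo~$4$.
\end{itemize}

\begin{thm}\label{main}
Let $S$ be a scheme with $h\ge4$. The stratum $\cH(S)$ is non-empty if and only if $S$ has both an upper and a lower edge. In that case its connected components are exactly the following.
\begin{enumerate}
\item The standard components. There is one if $S$ is odd. Otherwise there are two, distinguished by an Arf invariant.
\item One hyperelliptic component, if $S$ is one of the schemes in Definition~\ref{def-hyp}.
\item One component for each type of tree and each type of fan with scheme~$S$ (Definitions~\ref{def-tree} and~\ref{def-fan}).
\end{enumerate}
\end{thm}

The components in (3) consist of tori, cylinders and hyperelliptic pieces glued in a planar pattern that no deformation can undo. They can be very numerous. For $4\le k\le g-7$ the differentials with a single zero form $C_{k-1}+k-1$ components, where $C_n$ is the Catalan number (Corollary~\ref{catalan}). We do not treat separating surfaces with $h\le3$, or non-separating surfaces.

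We cut $\Si$ along its horizontal saddle connections and determine when the pieces can be merged. The complex classification enters through~\cite{KZ,B1}. The convexity in Lemma~\ref{convex} goes back to Thurston (see~\cite{MW}), and the surgeries on closed surfaces are those of~\cite{KZ,EMZ}. The Arf invariant is the relative one of~\cite{RW}, used for complex strata in~\cite{B1,CS}. Plane trees appear in a related role for differentials on the sphere in~\cite{GT}.

Section~\ref{sec-flat} sets up the flat geometry, and Section~\ref{sec-two} treats surfaces with two edges. In Section~\ref{sec-types} we define the topological types and reduce every differential to one of them. Theorem~\ref{main} is proved in Section~\ref{sec-moduli}. Section~\ref{sec-spin} compares it with the classification of spin bundles.

\section{Differentials on Klein Surfaces}\label{sec-flat}

\subsection{Nodes and Pieces}
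A \emph{surface} is a compact connected Riemann surface $\Si$, closed or bordered, with a non-zero holomorphic form $\om=dx+i\,dy$ that is real along $\partial\Si$, and a finite set $Z$ of marked points containing the zeros. Marked points of order zero are \emph{regular marks}. They occur only in auxiliary surfaces, where they also subdivide edges. The classes of $dx$ in $H^1(\Si,Z)$ and of $dy$ in $H^1(\Si,\partial\Si\cup Z)$ are local coordinates on a stratum. The surface lies above its lower edges and beneath its upper edges. Replacing $\om$ by $-\om$ exchanges up and down, and we use the resulting mirror statements freely.

A \emph{node} is an oval or an interior marked point. If it emits $2a$ horizontal separatrices, its \emph{order} is $a-1$. An oval with $2a$ zeros has order $a-1$, and the orders of all nodes add up to $2h-2$. An oval of order $0$ is a \emph{token}. The separatrices divide a neighbourhood of the node into \emph{sectors}, alternately down and up. A down sector contains a possibly empty row of upper edges, and an up sector a row of lower edges. A \emph{prong} is a vertical ray from a marked point. On a closed surface each sector contains exactly one prong.

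A \emph{frame} is a labelling of the nodes, edges and separatrices by those of a fixed model of the scheme. Surfaces are framed unless stated otherwise. They are \emph{equivalent} if they lie in the same component of the framed stratum.

A bordered surface is \emph{generic} if each interior horizontal saddle connection separates it. This holds whenever $dy$ is injective on $H_1(\Si,\partial\Si\cup Z;\Z)$. We call these connections \emph{links}. Each link joins two separatrices of one node. The links cut $\Si$ into \emph{pieces}, arranged as the vertices of a tree. A piece is either a cylinder or has minimal horizontal foliation and positive genus. Its boundary consists of upper and lower \emph{segments}, which are edges or links. Both kinds occur, by Stokes' formula. An \emph{end cylinder} is a cylinder bounded on one side by a free oval.

Collapsing the boundary circles of a minimal piece $A$ gives an oriented minimal foliation without saddle connections. It is the horizontal foliation of a closed surface $\hat A$~\cite{C}, the \emph{closure} of~$A$. The upper segments of $A$ sit at down prongs of $\hat A$, and the lower segments at up prongs.

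\subsection{Deformations}

\begin{lem}\label{convex}
Surfaces with the same horizontal measured foliation are equivalent.
\end{lem}

\begin{proof}
Identify them by a piecewise affine homeomorphism preserving $dy$, and interpolate linearly between the two forms $dx$. Areas of triangles and lengths of edges stay positive.
\end{proof}

To \emph{open} a down prong, choose a path that starts along it and descends to a lower edge. Cut along the path and insert a strip of horizontal intervals. This creates an upper edge. On a closed surface the path runs from a down prong to an up prong and opens both. The new foliation does not depend on the path, and the path survives small deformations. Hence the component of the result depends only on the component of the initial surface. The same is true if some of the new edges are then glued in pairs.

Take a subtree of pieces of a generic $\Si$, regard the links leaving it as edges, and collapse some of the edges, so that every piece keeps an upper and a lower segment. The resulting foliation belongs to a surface, as one sees by building each piece with suitable lengths. We call it a \emph{core}. We recover $\Si$ by opening prongs and attaching the discarded branches, each rescaled horizontally. Therefore:

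\emph{Every deformation of a core extends to $\Si$, with the collapsed segments and the branches attached at the same prongs.}

In particular, an interior regular mark of a core can be moved anywhere in the core, together with everything attached to it. We forget such marks when convenient.

\subsection{The Arf Invariant}\label{sec-arf}
Remove small neighbourhoods of the nodes. The horizontal vector field defines a spin structure on the rest, and the frame identifies its boundary with a model. Thus two surfaces with the same scheme can be glued to a closed spin surface. Denote its Arf invariant by $\delta(\Si_1)-\delta(\Si_2)\in\Z/2$. Cobordism invariance shows that this defines a locally constant function $\delta$ up to an additive constant. It also shows that differences of $\delta$ are preserved when we apply the same opening, gluing or surgery to both surfaces. For closed surfaces with even orders, $\delta$ is the usual spin parity up to a constant.

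A change of frame changes $\delta$ by the difference between the Arf invariants of its mapping torus and that of the identity. For a torus with winding numbers $a,b$ on a basis, the Arf invariant is $(a+1)(b+1)$~\cite{J}. Hence rotating the labels at a node of order $a-1$ through $j$ full turns changes $\delta$ by $j(a+1)$. Exchanging two identical nodes changes it by $a+1$. These operations generate the symmetries of the scheme, so \emph{some symmetry changes $\delta$ if and only if the scheme is odd}.

\subsection{Closed Surfaces}
A closed surface of genus $j\ge2$ is called \emph{hyperelliptic} if, without its regular marks, it lies in $\Hh(2j-2)$ or $\Hh(j-1,j-1)$. We write $\iota$ for its involution. We call a closed surface \emph{symmetric} if it is hyperelliptic without regular marks, or is a torus with one or two marks. In the last case $\iota$ is the half-turn fixing the mark or exchanging the two marks. We use the following consequence of~\cite[Theorems 1 and 2]{KZ} and~\cite[Theorem 1.3]{B1}.

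\begin{thm}\label{KZB}
Consider a stratum of framed closed surfaces of genus $j$, possibly with regular marks. If $j\ge4$, or if $j=3$ and some order is odd, it has exactly two non-hyperelliptic components, distinguished by~$\delta$. If $j=3$ and all orders are even, it has one, and the other parity is hyperelliptic. The generic curve in these components is not hyperelliptic. In genus two all surfaces are hyperelliptic. Tori form one component, and so does $\Hh(2j-2)$. Over $\Hh(j-1,j-1)$ there are $j$ components, distinguished by the action of $\iota$ on the labels.
\end{thm}

Let $x,y$ be two up prongs or two down prongs of a closed surface $Y_0$. With the roles of horizontal and vertical exchanged, open the separatrix to the left of $x$ and the one to the right of $y$ into short vertical segments, and glue these together. The resulting closed surface $Y_0[x,y]$ has a short vertical saddle connection~$c$. The surgery splits a node in two, or joins two nodes and raises the genus by one. It preserves non-hyperellipticity of the curve, since limits of hyperelliptic curves have hyperelliptic normalisations.

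\section{Surfaces with Two Edges}\label{sec-two}

A surface is \emph{two-edged} if it has one upper edge, one lower edge and no regular marks. If it is generic, its pieces form a vertical chain. A \emph{brick} is a one-piece surface whose closure is symmetric and whose two edges sit at prongs $p$ and $\iota p$.

If there are no vertical saddle connections, the prongs cut a two-edged surface into rectangles. Number them $1,\dots,s$ along the lower edge, and regard each prong as an arrow from the rectangle on its left to the one on its right. The down prongs are the arrows $i\to i+1$, taken cyclically if the lower edge is free. The up prongs form another path or cycle through all rectangles. The lengths of the prongs form a positive circulation on this graph, and any positive circulation defines an equivalent surface.

\begin{lem}\label{brick}
Let $\Si$ be two-edged, without free ovals or vertical saddle connections.
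\begin{enumerate}
\item If $\Si$ is equivalent to a brick, the up prongs are the arrows $i+1\to i$, and opposite arrows have equal lengths.
\item If the up prongs are these arrows, every generic surface equivalent to $\Si$ is a brick.
\item Otherwise some non-negative circulation vanishes on exactly one arrow, an up prong $i\to j$ with $j>i+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the property of having an involution that reverses $\om$ and acts as $-1$ on both spaces of periods. It is closed, and it is open by period coordinates. A symmetrically opened brick has it. The rectangles give a basis of $H^1(\Si,Z)$, so the involution turns each rectangle over. This proves~(1).

In (2), every circulation is equal on opposite arrows, so the half-turns of the rectangles define such an involution. On a generic equivalent surface it exchanges the top and bottom pieces. The top piece is minimal and its homology is preserved, so there is only one piece. Averaging $dx$ on the closure makes the closure symmetric.

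In (3), some up prong $i\to j$ has $j>i$, and $j\ne i+1$ because there are no regular marks. The down prongs lead from $i$ to $j$, so the graph remains strongly connected without this arrow.
\end{proof}

\begin{prop}\label{merge}
A generic two-edged surface without free ovals is equivalent to a surface with one piece, unless it consists of two bricks.
\end{prop}

\begin{proof}
We may assume that there are several pieces and no vertical saddle connections. The top piece $A$ and the bottom piece are minimal, because the ends of the edges are zeros. If there are at least three pieces, let $R$ be the bottom one.

If there are two, we may assume that the lower one is not a brick. By Lemma~\ref{brick}(3) we can shrink one of its up prongs to a point, so that a zero lands on the link and subdivides it. Make the resulting lower surface generic, and let $R$ be its lowest piece. The shrunken arrow neither enters rectangle $1$ nor leaves rectangle $s$. So the ends of the lower edge remain zeros of the lower surface, and $R$ is minimal.

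In both cases, compress everything between $R$ and $A$ to height zero. Every prong still crosses $R$ or $A$, so we stay in the stratum. Now $R$ and $A$ are glued along horizontal saddle connections $\si_1,\dots,\si_d$ with $d\ge2$, numbered from left to right along~$A$. On $R$ they form rows, in which consecutive members meet at an angle~$\pi$. There are indices $j<i$ such that $\si_j$ does not precede $\si_i$ in its row of~$R$. Otherwise $R$ would have the single row $\si_1\cdots\si_d$, and its junctions would be regular marks.

Change $dy$ slightly so that $\si_i$ descends by $\eta$, $\si_j$ ascends by $\eta$, and the others stay horizontal. Consider a leaf of $R$ approaching the row of $\si_i$ at depth $\eta/2$. It passes beneath the earlier members of the row, crosses $\si_i$, runs above $\si_{i+1},\dots,\si_d$, and continues into~$A$. This survives a much smaller generic perturbation. A link of the new surface would have the length of the upper edge. It would therefore lie close to $\bigcup\si_l$ and separate the rest of $R$ from the rest of~$A$. Our leaf shows that there is no link.
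\end{proof}

\begin{prop}\label{repin}
Let $\Si$ be generic and two-edged, of positive genus, with a free lower edge. Let $q$ be a down prong. Unless $\Si$ consists of just a brick on top of a cylinder, it is equivalent to a generic surface with one minimal piece in which $q$ starts in that piece.
\end{prop}

\begin{proof}
Cut off the end cylinders and call the rest $\Si^+$. By Proposition~\ref{merge} we may assume that $\Si^+$ is one piece or two bricks. Exactly one down prong, the shortest, starts in the lower cylinder.

Suppose that $\Si^+$ is one piece and not a brick, and that $q$ is the shortest prong. The mirror of Lemma~\ref{brick}(3) lets us shrink a down prong of $\Si^+$ until it becomes shorter than~$q$. Apply Proposition~\ref{merge} to the new $\Si^+$. Either we are done or we obtain two bricks.

If $\Si^+$ consists of two bricks, compress the lower one. The upper brick is then glued to the cylinder along $\si_1,\dots,\si_s$, where $s\ge3$, in this cyclic order on the cylinder and in reverse order on the brick. Choose $l<s$ so that the down prong between $\si_l$ and $\si_{l+1}$ is not $q$, and lower this vertex slightly. The cylinder now ends at this vertex. The leaves just above it cross $\si_l$ and run on into the upper brick. As in the previous proof, $\Si^+$ has become one piece.

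If $\Si$ is a brick between two cylinders, its graph consists of the arrows $i\leftrightarrow i+1$ modulo~$s$. By the cyclic symmetry of this graph, any down prong can be made the shortest.
\end{proof}

\begin{lem}\label{hop}
Let $q_1\ne q_2$ be up prongs and $p$ a down prong of a closed surface~$Y_0$. In $Y_0[q_1,q_2]$ and in $Y_0[q_2,q_1]$, open $p$ and the prong at the lower end of $c$, and attach an end cylinder beneath the latter. The two resulting surfaces are equivalent.
\end{lem}

\begin{proof}
Open $Y_0$ at $p$, and at $q_1,q_2$ into segments $\si_1,\si_2$ with periods $\lambda+i\ve$ and $\lambda-i\ve$. Attach a cylinder along $\si_1\si_2$. For $\ve\ne0$ its closed leaves end at the lower of the two vertices. The triangle above them carries the leaves from the ascending segment to the descending one. The two signs of $\ve$ thus give the two foliations in the statement.
\end{proof}

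Let $q$ and $q'$ be the prongs at the lower and upper ends of $c$ in $Y=Y_0[q_1,q_2]$. We say that the cylinder \emph{hops} from $q$ to~$q'$. The old link disappears, so that $q$ is replaced by three prongs. The new link joins the two separatrices bounding $q'$, so that $q'$ and its two neighbours are replaced by one prong.

Two hops are always available, provided $q'\ne p$. If $q$ belongs to a regular mark, the cylinder can hop to any down prong of a zero, since the mark can be moved close to that zero. If $Y$ is hyperelliptic and $q$ belongs to a zero, it can hop to $\iota q$. Indeed, the surgery at two separatrices exchanged by $\iota$ on a symmetric $Y_0$ produces every hyperelliptic component, and rotation carries any up prong of a zero to any other.

A down prong $p$ and an up prong $q$ of a hyperelliptic surface form a \emph{good pair} if they are adjacent at one node, or if they belong to zeros and $q=\iota p$. Otherwise the pair is \emph{bad}.

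\begin{prop}\label{bad}
Let $\Si$ be obtained by opening a bad pair $p,q$ of a hyperelliptic surface $Y$ of genus~$h$.
\begin{enumerate}
\item Suppose that $p$ belongs to a zero and $Y\notin\cH(2)$. Then $\Si$ is equivalent to a chain with a torus on top, in which $\iota p$ starts in the second piece. Beneath the torus lies one minimal piece, or, if $Y\in\cH(1,1)$, a cylinder followed by a torus.
\item If $h\ge4$, then $\Si$ is equivalent to an opening of a non-hyperelliptic surface.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take a symmetric $Y_0$, with orders $(h-3,h-3)$ if $Y$ has one zero and order $2h-4$ if $Y$ has two. If $q$ belongs to a regular mark, add this mark to~$Y_0$. Choose down prongs $p_1,p_2$ such that $\iota$ exchanges the separatrix to the right of $p_1$ with the one to the left of~$p_2$. Open them into segments $\si_1,\si_2$ with periods $\lambda+i\ve$ and $\lambda-i\ve$, and open an up prong into a lower edge of length~$2\lambda$. Take a torus with a horizontal slit of length $2\lambda$, whose lower bank will be the upper edge. For $\ve>0$ remove a triangle with sides $\si_1,\si_2$ above the slit, and for $\ve<0$ attach such a triangle beneath the upper bank. Gluing along $\si_1,\si_2$ gives a continuous family $W_\ve$.

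For $\ve>0$ the closure consists of $Y_0$ and the torus joined along vertical slits. It is hyperelliptic with the orders of~$Y$. The prongs $p$ and $\iota p$ leave the ends of the slit into the torus. The neighbours of $p$ run along the slit, and all other up prongs lie in~$Y_0$. As the pair is bad, we can choose the lower edge so that $W_\ve$ is equivalent to~$\Si$.

For $\ve<0$ the upper bank is a link, and $\iota p$ starts at the apex of the triangle beneath it. If $p_1\ne p_2$, the lower part is an opening of $Y_0[p_1,p_2]$. We have $p_1=p_2$ only if $Y\in\cH(1,1)$. Then the row on $Y_0$ is $\si_2\si_1$, and the triangles on the two sides of these segments form a cylinder.

(2) Suppose first that $Y$ has a single marked point. The surface $Y_0[p_1,p_2]$ in $\cH(2h-4)$ is not hyperelliptic. Otherwise its involution would preserve the shortest connection $c$, and in the limit $\iota$ would exchange the separatrices to the left of $p_1$ and to the right of~$p_2$. This contradicts the choice of $p_1,p_2$, since the zeros of $Y_0$ have order $h-3>0$.

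Now take $Y_0'\in\cH(2h-6,0)$, with a down prong $p_1'$ at one marked point and $p_2'$ at the other. In $Y_0'[p_1',p_2']$ the ends of $c$ enclose the unequal angles $3\pi$ and $(4h-9)\pi$, so this surface is not hyperelliptic. By Theorem~\ref{KZB} and Section~\ref{sec-arf}, every non-hyperelliptic component of $\cH(2h-4)$ arises in this way. Exchanging $p_1'$ and $p_2'$ moves the lower end of $c$ to the other side of its upper end. So we can arrange that the lower end is not the prong of the lower edge. Hence $\Si$ is equivalent to a surface $W_\ve$ built from $Y_0'$. For $\ve>0$ its closure has two shortest loops, which divide the cone angle into $2\pi$, $3\pi$, $2\pi$, $(4h-9)\pi$. This is not invariant under a half-turn of the cone, so the closure is not hyperelliptic.

In general, deform $Y$ until its marked points are joined by short horizontal connections that collapse to give $Y_1\in\Hh(2h-2)$. We can keep the pair bad. To see this, number the prongs of $Y_1$ modulo $4h-2$, so that $\iota$ adds $2h-1$. Splitting the zero horizontally gives two zeros with prongs $0,\dots,2h-1$ and $2h-1,\dots,4h-2$. If $p,q$ belong to the same zero, place them in the first list at a distance between $3$ and $2h-3$. If they belong to different zeros, place $p$ and $\iota q$ at a distance between $2$ and~$h$. A regular mark can be placed next to any prong. Now $Y$ is obtained from $Y_1$ by opening prongs and gluing the new segments in pairs. Apply the first case to $Y_1$ and repeat this gluing with short segments. The resulting curve is close to a non-hyperelliptic one.
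\end{proof}

\section{Topological Types of Real Differentials}\label{sec-types}

In this section $h\ge4$, and the surfaces being classified have no regular marks.

\subsection{Standard and Exceptional Types}

\begin{mydef}
A generic surface is \emph{reduced} if it has one minimal piece $A$ and all other pieces are end cylinders. It is \emph{standard} if in addition $\hat A$ is not hyperelliptic.
\end{mydef}

\begin{mydef}\label{def-hyp}
A bordered surface is \emph{hyperelliptic} if it is a brick between two end cylinders, or if it is an opening of a closed hyperelliptic surface in which all pairs of opened down and up prongs are good. In the second case the opened prongs are one of the following:
\begin{itemize}
\item the two prongs of a regular mark;
\item a prong $x$ of a zero, together with a non-empty subset of $\{x-1,x+1,\iota x\}$;
\item the four prongs $x$, $x+1$, $\iota x$, $\iota(x+1)$.
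\end{itemize}
\end{mydef}

By Theorem~\ref{KZB}, the scheme of a hyperelliptic surface determines its unframed component.

A minimal piece is a \emph{sink} if it has no upper link, and a \emph{source} if it has no lower link. A sink $A$ is \emph{rigid} in the following two cases, and rigid sources are defined by the mirror conditions.
\begin{itemize}
\item $\hat A$ is a torus, and all links sit at one prong.
\item $\hat A$ is hyperelliptic, there is only one upper edge, it sits at a prong $p$ of a zero, and all links sit at~$\iota p$. Unless $\hat A\in\cH(2)$, every lower edge sits at $\iota p$ or at a neighbour of~$p$.
\end{itemize}
A \emph{token move} carries a token from one minimal piece to another. It is allowed if the first piece keeps an upper and a lower segment. It is a deformation, since the token is then a regular mark of a core.

\begin{mydef}\label{def-tree}
A \emph{tree} is a generic surface with at least two pieces, each an end cylinder or a rigid piece, which keeps this property under all sequences of token moves.
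\end{mydef}

\begin{mydef}\label{def-fan}
A \emph{fan} is a generic surface with exactly one upper edge and the following pieces. On top is a torus $T$ with one link, based at the node of the upper edge. Beneath it is a cylinder~$K$. Beneath $K$ are tori and end cylinders, none of which has any further link.
\end{mydef}

The \emph{type} of a tree or fan records its scheme, the pairs of separatrices joined by links, and the distribution of nodes among the pieces. It is taken up to isomorphism and token moves. Types are finite combinatorial objects. By Theorem~\ref{KZB}, the type determines the unframed component.

\begin{prop}\label{sep-hyp}
A hyperelliptic surface is not equivalent to a standard one.
\end{prop}

\begin{proof}
For a brick between two cylinders, use the involution from Lemma~\ref{brick}, which exists throughout the component.

For the other schemes, \emph{zip} the surface: at each simple boundary zero, glue the two adjacent edges as far as the shorter one reaches. The result is a closed or a two-edged surface. Consider the property that it is closed and hyperelliptic, or equivalent to a brick, respectively. This is locally constant wherever the zipped surface stays in one stratum. The stratum changes only in the four-prong case, when the zipped edges have equal lengths. There the result is closed, and we require in addition that $\iota$ exchange the two slits. Nearby surfaces zip to nearby closed surfaces, or to their openings at one prong from each slit. By Lemma~\ref{brick} the property is locally constant there too. It holds for hyperelliptic surfaces and fails for standard ones.
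\end{proof}

To treat trees and fans we follow a path $\Si_t$ in general position. It is piecewise linear in period coordinates, and the kernel of $dy$ on $H_1(\Si_t,\partial\Si_t\cup Z;\Z)$ has rank at most one. Links are shorter than the total length of the boundary. Hence the set of links of the generic $\Si_t$ changes at finitely many times $t_0$, at which we may assume there are no vertical saddle connections. A link can disappear only if a marked point lands on it, that is, if a prong ending on it shrinks to a point.

\begin{lem}\label{protect}
Let $A_t$ be a sink of $\Si_t$ for generic $t<t_0$. Consider a down prong of $A_t$ that ends on a link and does not start at a token of~$\Si_t$. It cannot shrink as $t\to t_0$ in the following cases.
\begin{enumerate}
\item $\hat A_t$ is a torus, and the prong starts at the node of that link or at an end of the only upper edge.
\item $\hat A_t$ is hyperelliptic, its only upper edge sits at a prong $p$ of a zero, and all links sit at $\iota p$.
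\end{enumerate}
\end{lem}

\begin{proof}
Suppose that it shrinks. The up prongs of $A_t$ end on edges of $\Si_t$, so they do not shrink. A rectangle of $A_t$ can therefore degenerate only if its top is a whole upper edge. This cannot be the only upper edge, since $A_t$ is not a cylinder.

(1) If the prong starts at an end of an upper edge, the adjacent rectangle degenerates. Then that edge is not the only one, and we delete the rectangle. So we may assume that the prong starts and ends at a node without upper edges. By the rank condition no other node reaches the links. The prong is a closed transversal in the torus, so the limit of $A_t$ is planar. Its nodes are two lower ovals without separatrices and some nodes of order~$0$. But on a planar surface $y$ is single-valued, and its maximum is attained on an upper oval without separatrices. This is a contradiction.

(2) The limit $A_0$ is a surface with one upper edge, and it is generic by the rank condition. Each of its pieces has exactly one upper segment. Call the row at $\iota p$ the base. If some pieces of $A_0$ had no descending path to the base, they would be cut off by a single link, which would persist in~$A_t$. So there are no such pieces, and we can collapse all lower edges outside the base, both in $A_0$ and in the nearby~$A_t$. After forgetting regular marks, the latter become bricks in which a down prong shrinks and no up prong does. This contradicts Lemma~\ref{brick}(1).
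\end{proof}

\begin{prop}\label{sep-tree}
A component containing a tree or a fan contains no standard or hyperelliptic surface, and no tree or fan of another type.
\end{prop}

\begin{proof}
We allow tokens to lie in cylinders, and ignore the closed leaves through them. If a token lands on a link, then by the rank condition nothing else happens at that time. The token passes into the next piece, and the foliation with the token collapsed keeps its separating leaves. Such events only produce token moves.

Start with a tree. As long as its links persist, its pieces cannot split:
\begin{itemize}
\item A new link in a torus would cut off a disc without singularities.
\item A new link in a piece with closure in $\cH(2)$ would cut it into two tori. This has even parity, whereas $\cH(2)$ has odd parity.
\item Any other rigid sink zips to a brick when we glue the lower edges adjacent to $p$ to the longer upper edge. Lemma~\ref{brick} then applies.
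\end{itemize}
No link can disappear either. An end cylinder contains no prong ending on a link, apart from those of tokens, and rigid pieces are covered by Lemma~\ref{protect}. So all generic surfaces in the component are trees of the same type.

Now start with a fan. Let $v_1,v_2$ be the nodes at the top and bottom of~$K$. The tori are rigid, so the only other event is that the height of $K$ tends to zero. The single down prong of $v_1$ in $K$ then lands on the link of a piece $B$ beneath~$K$. The links of the other pieces beneath $K$ persist, and they lie in one sector $q$ of $A=T\cup K\cup B$. We determine the generic surfaces equivalent to~$A$.

If $B$ is a torus, $A$ has genus two and two nodes of order~$1$. A generic surface with this scheme is one piece, or a chain torus--cylinder--torus with the upper edge in the top torus. In the first case $q$ may or may not be $\iota p$. In the second, $q$ may lie in the cylinder or in the lower torus. In each case the two options differ by a rotation of the frame at $v_2$, so they have different~$\delta$. By Proposition~\ref{bad}(1), the option $q=\iota p$ has the same $\delta$ as the option with $q$ in the cylinder. So $A$ is either in its original state, or one piece whose links persist by Lemma~\ref{protect}(2).

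If $B$ is an end cylinder, then $A$ is a torus on top of an end cylinder, with $v_2$ as a movable node of order~$0$. When $v_2$ is in the cylinder we have the original fan. When it is in the torus, Lemma~\ref{protect}(1) allows only its return to the cylinder.

Thus the generic surfaces in the component are the fans of the given type and the surfaces just described. The latter have several minimal pieces, one of which is not rigid.
\end{proof}

\subsection{Reduction to the Listed Types}

A \emph{path} in a generic surface is an ascending chain of pieces from a lower edge to an upper edge, which enters and leaves each cylinder by a link whenever possible. Collapsing all other segments and forgetting regular marks gives a two-edged core.

\begin{prop}\label{dichotomy}
Every component contains a tree, a fan, or a generic surface with one minimal piece.
\end{prop}

\begin{proof}
Let $n$ be the least number of minimal pieces of a generic surface in the component, and assume $n\ge2$. Each step below is a statement about all surfaces with $n$ minimal pieces. By Propositions~\ref{merge} and~\ref{repin}, a path in such a surface has at most one minimal piece, unless its core consists of two bricks.

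\smallskip
\emph{Step 1. Every minimal piece is a sink or a source.}
Suppose that one has an upper and a lower link. A path through both has no other minimal piece, so some side branch contains one. Choose the surface, path and branch so that this branch has as few pieces as possible. Say it is attached at a down prong of the core. By Proposition~\ref{repin}, or by moving a regular mark, bring this prong into the minimal piece. Now a path passes from a lower link through the minimal piece into the branch. This path has a smaller side branch containing a minimal piece, a contradiction.

\smallskip
Call a link of a sink $A$ \emph{essential} if there is a minimal piece beyond it. Every sink has one.

\emph{Step 2. If $\gamma$ is an essential link and $e$ an upper edge of $A$, then the core of $A$ with these two edges is a brick. The piece beneath $\gamma$ is either minimal, or a cylinder with a second upper link and with only cylinders on the paths descending from it.}
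This is clear if a path through $\gamma$ and $e$ has another minimal piece. Otherwise some cylinder on such a path carries a side branch at an upper link, since $\gamma$ is essential. By Step~1, the prong of this branch cannot be moved into the minimal piece. So it does not belong to a regular mark, and it lies at the top of the first cylinder. By Proposition~\ref{repin} the core is a brick on a cylinder.

In particular, if $A$ has genus at least two, then $\hat A$ is hyperelliptic, the upper edge is unique and sits at a prong $p$ of a zero, and all essential links sit at~$\iota p$.

\smallskip
\emph{Step 3. Let $x$ be a regular mark of a core $\Si'$ obtained by collapsing segments at $x$ only. If these segments include a link and $\Si'$ has a minimal piece, then $\Si'$, with $x$ forgotten, has no other piece.}
Say that $x$ carries a lower link, and move $x$ into a minimal piece $A$, which must then be a sink. Suppose that $A$ has a link $\gamma$ in~$\Si'$. If the branches at $x$ contain no minimal piece, choose $\gamma$ essential. Move $x$ to a point just beneath~$\gamma$. Now $\gamma$ is essential in either case. By Steps~1 and~2, $x$ lies at the bottom of a cylinder $K$, which has two lower links leading to cylinders. It also has two upper links, leading to $A$ and to a piece~$A'$.

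Take the core consisting of these five pieces. Give the four links equal lengths, and twist $K$ so that the two up prongs of $x$ end at the midpoints of the upper links. Let the height of $K$ pass through zero, so that $x$ rises slightly above the top node of~$K$. A leaf of $A$ at an intermediate level follows the first half of $\gamma$, passes beneath $x$, follows the second half of the other upper link, and continues in~$A'$. If $A'$ is minimal, it has merged with $A$, contradicting the choice of~$n$. If $A'$ is a cylinder, its closed leaves now end at a link through $x$, and the leaves just beneath that link come from~$A$. Then the piece of $A$ has both an upper and a lower link, contradicting Step~1.

\smallskip
Move all tokens from cylinders into minimal pieces. Then every cylinder is an end cylinder. Indeed, a cylinder with links on both sides cannot lie between two minimal pieces. So it is adjacent to another cylinder on one side and has a minimal piece somewhere on the other side. Step~3 applies to the node between the two cylinders, and shows that it is a token.

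Step~3 also shows that the links of a torus sit at one prong. Otherwise we apply it, for a sink, to a node that has a link and does not carry a chosen upper edge. Similarly, the links of a piece of higher genus sit at zeros.

\smallskip
\emph{Step 4. All links of a sink of genus at least two sit at $\iota p$.}
A link at another prong $q$ is not essential, so it leads to an end cylinder. Let this cylinder hop to $\iota q\ne p$. If the closure has two zeros, their orders become unequal. If it has one, two prongs are added on one side between $p$ and the essential link, and two are removed on the other. Both outcomes contradict Step~2.

\smallskip
\emph{Step 5. If some minimal piece is not rigid, the component contains a fan.}
By the previous steps we may assume that it is a sink $A$ with $\hat A\notin\cH(2)$, and that its upper edge $e$ forms a bad pair with a lower edge. Apply Proposition~\ref{bad}(1). We obtain $n+1$ minimal pieces, with a torus $T$ on top and the old links attached to the piece beneath~$T$.

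Suppose that this piece is minimal, and take a path through $T$ and an essential link. If the path has a third minimal piece, merging gives fewer than $n$. Otherwise Step~2 provides a side branch at an upper link. Proposition~\ref{repin} merges the two minimal pieces and brings this branch into the new one, contradicting Step~1.

So $\hat A\in\cH(1,1)$, and beneath $T$ lie a cylinder $K$ and a torus~$T_1$. Let $v_1$ and $v_2$ be the top and bottom nodes of $K$. The edge $e$ lies on~$v_1$. Let $B\ne T_1$ be a piece beneath~$K$.

If $B$ is minimal, merge $B$, $K$ and $T$. This restores the number $n$. The new piece has a link to $T_1$, so by Steps~1 and~2 it is hyperelliptic and has $e$ as its only upper segment. As $v_1$ has order~$1$, its genus is two. Thus $B$ is a torus with no other upper segment.

If $B$ is an end cylinder, suppose that it has another upper segment~$\beta$. In the core $B,K,T$, the node $v_2$ is a regular mark carrying $T_1$ and~$\beta$. Move it into~$T$. In a path through $T_1,T,\beta$, the node $v_1$ is a regular mark carrying $B$ and~$e$. Move it into~$T_1$. Now apply Proposition~\ref{repin} to a path through $B,T_1,T,\beta$, bringing $e$ into the merged piece. We obtain fewer than $n$ minimal pieces, or a piece with upper and lower links, or a sink of genus two with two upper edges. Each is impossible.

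Hence the surface is a fan.

\smallskip
If the component contains no fan, all minimal pieces are therefore rigid. This remains true after token moves, so the component contains a tree.
\end{proof}

\begin{prop}\label{onepiece}
A generic surface with one minimal piece is equivalent to a standard surface, a hyperelliptic surface, or a tree.
\end{prop}

\begin{proof}
Let $A$ be the minimal piece. If a cylinder is not an end cylinder, the node on its side remote from $A$ is a regular mark of a core. Moving it into $A$ lowers the number of pieces. So we may assume that the surface is reduced and not equivalent to a standard one. Then $\hat A$ is hyperelliptic. By Proposition~\ref{bad}(2), every upper segment of $A$ forms a good pair with every lower segment. If there are no links, the surface is hyperelliptic.

Suppose that there is a lower link, at a prong~$q$. If $q$ belongs to a regular mark, so do all upper segments. A hop to a zero then creates a simple zero in the closure, which makes it non-hyperelliptic. If $q$ belongs to a zero and an upper segment sits at a neighbour $p$ of $q$, let the cylinder hop to~$\iota q$. This gives orders $(h,h-2)$, or a single zero at which $p$ and the new link are at distance $2h-3$, a bad pair. Each outcome leads to a standard surface. Hence $q$ belongs to a zero and all upper segments sit at~$\iota q$.

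If all links are of one kind, $A$ is therefore rigid and the surface is a tree. Otherwise a path through an upper and a lower link has as its core a brick between two cylinders. Suppose that some segment, say an upper one, is collapsed in this core. By the cyclic symmetry used in Proposition~\ref{repin}, we can bring its prong to any position. In particular we can put it in the minimal piece, away from the upper link. This has just been excluded. So the surface equals its core, and is hyperelliptic.
\end{proof}

\section{Moduli Spaces}\label{sec-moduli}

\begin{prop}\label{standard}
Let $S$ be a scheme with $h\ge4$ and with both kinds of edges, possibly with regular marks on the non-free ovals. Standard surfaces with scheme $S$ exist for both values of $\delta$. Two of them are equivalent if and only if they have the same~$\delta$.
\end{prop}

\begin{proof}
We use induction on the number $u$ of free ovals. For $u=0$, standard surfaces are openings of closed ones at prescribed prongs, and Theorem~\ref{KZB} applies.

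Let $u\ge1$. A \emph{position} for a lower free oval $O$ is a down sector $\pi$ at a node of positive order. For upper free ovals we use up sectors. Each free oval has at least $2h-1+u$ positions. We say that $O$ is a \emph{leaf at}~$\pi$ if its cylinder has only one link, and this link joins the separatrices bounding~$\pi$. Every standard surface has a leaf.

Cutting off this cylinder gives a scheme $S/(O,\pi)$, in which the link has become an edge. Call $(O,\pi)$ \emph{admissible} if this scheme still has both kinds of edges. For lower $O$ this means that some upper edge lies outside $\pi$, so it fails for at most one position. By induction, the standard surfaces with a given admissible leaf form two classes, one for each~$\delta$. We must show that these classes do not depend on $(O,\pi)$.

Let $u\ge2$ and $O'\ne O$. Call $(O',\pi')$ \emph{compatible} with $(O,\pi)$ if $\pi'$ is an admissible position in $S/(O,\pi)$ and does not contain the new edge. Then there are standard surfaces with both leaves and either value of $\delta$, so the two pairs give the same classes. For given $(O,\pi)$, at most three positions $\pi'$ are excluded. If $O$ and $O'$ are of opposite kinds, these are the two sectors adjacent to~$\pi$. If they are of the same kind, they are $\pi$, the opposite sector if the node has order~$1$, and at most one inadmissible position. There are at least nine positions, so any two admissible positions of $O$ are compatible with a common $(O',\pi')$. This connects all admissible pairs.

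Let $u=1$, with $O$ lower. Suppose that some upper edge lies outside both $\pi$ and~$\pi'$. We compare these positions by Lemma~\ref{hop}. If they lie at different nodes, the surface $Y_0$ in that lemma has genus~$h$. If there is only one node of positive order, it has $2h$ positions. For two of them at cyclic distance $d\in\{3,5\}$, the surface $Y_0$ has genus $h-1$ and odd orders $d-2$ and $2h-2-d$. In both cases Theorem~\ref{KZB} provides non-hyperelliptic $Y_0$ with either value of~$\delta$. The surfaces on both sides of the hop are then standard, so $\pi$ and $\pi'$ give the same classes.

The graph of these hops is a complete multipartite graph with parts of size at least two, or the graph on $\Z/2h$ with steps $3$ and~$5$. The condition on upper edges deletes at most one vertex or one edge from it. The graph remains connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
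Both kinds of edges are necessary because $\int_{\partial\Si}\om=0$. They are sufficient by Proposition~\ref{standard}.

By Propositions~\ref{dichotomy} and~\ref{onepiece}, every component contains a standard surface, a hyperelliptic surface, a tree or a fan. By Propositions~\ref{sep-hyp} and~\ref{sep-tree}, these cases exclude one another, and different types of trees and fans give different components. We have noted that the scheme determines the hyperelliptic component, and that the type determines the component of a tree or fan.

Finally, the framed stratum has two standard components by Proposition~\ref{standard}. By Section~\ref{sec-arf}, forgetting the frame identifies them if and only if $S$ is odd.
\end{proof}

\section{Applications to Higher Spin Bundles}\label{sec-spin}

In a tree all links are based at one node. Every other node is a free oval, a token, or the oval carrying the distinguished edge of a piece with two zeros. So the exceptional components require very special schemes.

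\begin{cor}
If $h\ge4$ and $S$ has a simple interior zero, then $\cH(S)$ is connected or empty.
\end{cor}

\begin{proof}
The scheme is odd. In a tree the simple zero would be the node of all links, which forces $h\le2$. In a fan or a hyperelliptic surface, interior zeros have order at least three.
\end{proof}

At the other extreme, a real differential with a single zero $z$ defines the real $(2g-2)$-spin bundle $\mathcal O(z)$.

\begin{cor}\label{catalan}
Let $2\le k\le g-7$ and $k\equiv g+1\pmod2$. The space of real differentials with a single zero on separating Klein surfaces of genus $g$ with $k$ ovals, with no choice of half, has
$$\frac1k\binom{2k-2}{k-1}+k-1+\epsilon_k$$
connected components, where $\epsilon_2=\epsilon_3=1$ and $\epsilon_k=0$ for $k\ge4$.
\end{cor}

\begin{proof}
The zero lies on an oval, and exactly one choice of half makes this oval an upper edge. The other $k-1$ ovals are free, and at least one of them is lower. This gives $k-1$ schemes. Such a scheme is odd unless there is at most one free oval of each kind. That happens for one scheme if $k\le3$, and for none otherwise. There are no hyperelliptic surfaces and no fans.

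There is only one non-free edge, so a tree has one minimal piece, a sink with closure in $\Hh(2h-2)$. Its $k-1$ end cylinders form an arbitrary plane tree rooted at this piece. The number of such trees is the Catalan number $C_{k-1}$.
\end{proof}

\noindent{\bf Example:}
For $g=12$ and $k=5$ there are $18$ components, of which $4$ are standard and $14$ are trees. The complex stratum $\cH(22)$ has three components.

\medskip
By~\cite{NP}, the topological type of an $m$-spin bundle on a separating Klein surface is given by an Arf invariant and four integers with sum~$k$. The number of types is therefore polynomial in~$k$, whereas the number in Corollary~\ref{catalan} is exponential. Thus spin invariants cannot classify real spin bundles with a section. The plane trees of Definition~\ref{def-tree} supply the missing invariant.

\end{document}
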